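\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Multilinear Hilbert transforms along moment curves]{A Short Proof of the Boundedness of Multilinear Hilbert Transforms Along Moment Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Li, and Zhan that multilinear Hilbert transforms along moment curves map $L^{p_1}\times\dots\times L^{p_n}$ to $L^r$ for $r>1/2$. Their theory of translated paraproducts is replaced by one inequality for positive bilinear averages, which follows from a change of variables and a martingale inequality of Burkholder. We also prove the required Sobolev smoothing inequality, so that only classical results are quoted.
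\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$, distinct positive integers $m_1,\dots,m_n$, and nonzero real numbers $\alpha_1,\dots,\alpha_n$. For Schwartz functions $f_1,\dots,f_n$ on $\R$, put
\[
H(f_1,\dots,f_n)(x)=\mathrm{p.v.}\int_\R\prod_{j=1}^nf_j(x-\alpha_jt^{m_j})\,\frac{\mathrm dt}{t}.
\]

\begin{theorem}\label{main}
Let $p_1,\dots,p_n\in(1,\infty)$ and $1/r=1/p_1+\dots+1/p_n$. If $r>1/2$, then
\[
\|H(f_1,\dots,f_n)\|_r\lesssim\|f_1\|_{p_1}\cdots\|f_n\|_{p_n},
\]
with a constant independent of $\alpha_1,\dots,\alpha_n$.
\end{theorem}

For $\alpha_1=\dots=\alpha_n=1$ this is the main theorem of Guo, Li, and Zhan \cite{GLZ}, who also state the uniform version and show that the threshold $1/2$ cannot be lowered in general. The bilinear theory was developed earlier by Li \cite{Li1}, Li and Xiao \cite{LX}, and Dong \cite{Do}, among others, and the trilinear theory by Hu and Lie \cite{HL1,HL2}.

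As in \cite{GLZ}, curvature enters through a Sobolev smoothing inequality. Write $\A=\{t\in\R:1/2\le|t|\le2\}$.

\begin{proposition}\label{smooth}
Let $d\ge2$, let $m_1,\dots,m_d$ be distinct positive integers, let $\beta_1,\dots,\beta_d$ be nonzero reals, and let $w$ be smooth and supported in $\A$. Put
\[
T(g_1,\dots,g_d)(x)=\int\prod_{j=1}^dg_j(x-\beta_jt^{m_j})\,w(t)\dd t.
\]
If $0<\e\le1$ and some $\widehat{g_i}$ is supported in $\{\xi:\e\beta_i\xi\in\A\}$, then
\[
\|T(g_1,\dots,g_d)\|_1\lesssim\e^c\prod_{j=1}^d\|g_j\|_d.
\]
The implicit constant and $c>0$ depend only on $m_1,\dots,m_d$ and $w$.
\end{proposition}

In \cite{GLZ} such an estimate is imported from Kosz, Mirek, Peluse, Wan, and Wright \cite[Theorem 6.1]{KMPWW} by a projection argument of Becker and Krause \cite{BK}. The inputs are then sorted by how many have high frequency, and Taylor and Fourier expansions lead to translated paraproducts. These are treated by a shifted Littlewood--Paley theory when $r\ge1$. For $r<1$ the authors appeal to the restricted-type analysis of \cite{Li2}, and sketch an alternative based on the bilinear maximal theorem.

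We keep the general plan of interpolating a decaying estimate with a non-decaying one, but none of these expansions or auxiliary theories is needed. At each scale we subtract from $f_j(x-\alpha_jt^{m_j})$ a smooth average of $f_j$ at $x$, which does not depend on $t$, and multiply out. The term with no remainder vanishes. A term with one remainder is an untranslated paraproduct, which we handle by summation by parts. A term with two or more remainders is absolutely summable over the scales.

The last assertion is the main point. A bilinear average along the curve is not pointwise bounded by the product of the maximal functions of its inputs. Its mean over an interval of the \emph{smaller} of the two spatial scales is so bounded, apart from $O(1)$ exceptional scales. For $r<1$, Burkholder's inequality allows these means to be inserted inside the $L^r$ quasi-norm. Thus the quasi-Banach range takes a few lines, with no loss in the frequency parameters.

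Sections \ref{uniform}--\ref{positive} deduce Theorem \ref{main} from Proposition \ref{smooth}, and a reader who accepts that known inequality may stop there. For completeness we prove it in Section \ref{sobolev}. The strategy of that section is not ours. It is the PET induction of Bergelson \cite{Be}, in a form close to \cite{CFH}, followed by the degree lowering of Peluse and Prendiville \cite{Pe,PP}, as used over $\R$ in \cite{KMPW,KMPWW}. It is short here because we need only monomials and can work with global Gowers norms on a torus.

\medskip
\textit{Notation.} Implicit constants, and constants $c,C>0$, may depend on the $m_j$ and on Lebesgue exponents, but never on the coefficients $\alpha_j,\beta_j$. We write
\[
\lambda_{j,k}=\alpha_j2^{-m_jk},
\]
and $\K$ is a finite interval of integers, on which no constant depends. The uncentered Hardy--Littlewood operator is $M$. We use $\widehat f(\xi)=\int f(x)e^{-\mathrm ix\xi}\dd x$, and $\sigma(\lambda D)$ is the multiplier with symbol $\sigma(\lambda\xi)$. Fix an even smooth $\varphi$ supported in $[-2,2]$, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. Put $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$, which is supported in $\A$.

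\medskip
\textit{Organization.} Section \ref{uniform} states two uniform estimates, and Section \ref{single} treats a single scale. Theorem \ref{main} is proved in Section \ref{proofmain}. The uniform estimates are proved in Sections \ref{paraproof} and \ref{positive}, and Proposition \ref{smooth} in Section \ref{sobolev}.

\section{Uniform estimates}\label{uniform}

The first estimate controls the terms with one remainder.

\begin{theorem}\label{para}
Let $\sigma$ be a Schwartz function with $\sigma(0)=0$, and let $1\le i\le n$. For $p_j\in(1,\infty)$ and $1/r=\sum_j1/p_j$,
\[
\Big\|\sum_{k\in\K}\sigma(\lambda_{i,k}D)f_i\prod_{j\ne i}\varphi(\lambda_{j,k}D)f_j\Big\|_r\lesssim_\sigma\prod_{j=1}^n\|f_j\|_{p_j}.
\]
\end{theorem}

The second controls all the others. We need it only for the following exponents.

\begin{definition}
A pair $(p,q)\in(1,\infty)^2$ is basic if $1/p+1/q>1$ or $p=q>2$. A point of $[0,1]^d$ is basic if it has exactly two nonzero coordinates, $1/p$ and $1/q$, and $(p,q)$ is basic.
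\end{definition}

\begin{theorem}\label{pos}
For two distinct indices $i,j$, let
\[
B_k(F,G)(x)=\int_\A F(x-\lambda_{i,k}t^{m_i})\,G(x-\lambda_{j,k}t^{m_j})\dd t.
\]
If $(p,q)$ is basic and $1/r=1/p+1/q$, then for all $F_k,G_k\ge0$,
\[
\Big\|\sum_{k\in\K}B_k(F_k,G_k)\Big\|_r\lesssim\|\{F_k\}\|_{L^p(\ell^2)}\|\{G_k\}\|_{L^q(\ell^2)}.
\]
\end{theorem}

\subsection{Classical tools}
We use the following facts from \cite{G1}. For Schwartz $\sigma$ we have $|\sigma(\lambda D)f|\lesssim Mf$. If also $\sigma(0)=0$, the Littlewood--Paley inequality gives
\[
\|\{\sigma(\lambda_{j,k}D)f\}_k\|_{L^p(\ell^2)}\lesssim\|f\|_p,\qquad1<p<\infty.
\]
Both constants depend on only finitely many seminorms of $\sigma$. By the Fefferman--Stein inequality, $M$ is bounded on $L^p(\ell^q)$ for $1<p,q<\infty$.

For $\bb\in[0,1]^d$ put $|\bb|=\sum_jb_j$. A $d$-linear operator has \emph{bound $A$ at $\bb$} if it maps $L^{1/b_1}\times\dots\times L^{1/b_d}$ to $L^{1/|\bb|}$ with norm at most $A$. The multilinear Riesz--Thorin theorem \cite[Section 7.2]{G2}, which allows $|\bb|>1$, says that bounds $A_0,A_1$ at $\bb^0,\bb^1$ give the bound $A_0^{1-\theta}A_1^\theta$ at $(1-\theta)\bb^0+\theta\bb^1$. It is stated for simple functions. Our operators are finite sums of averages, so the bounds extend by approximation.

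\begin{lemma}\label{interp}
Let $d\geq 2$ and $\mathbb P_d=\{\bb\in(0,1)^d:|\bb|<2\}$. An operator with bound $O(1)$ at every basic point has bound $O(1)$ at every $\bb\in\mathbb P_d$. If it also has bound $O(\e)$ at some $\bb^*\in[0,1]^d$, then it has bound $O(\e^c)$ at every $\bb\in\mathbb P_d$, where $c=c(\bb,\bb^*)>0$.
\end{lemma}

\begin{proof}
The vertices of $\overline{\mathbb P_d}$ are the $0$--$1$ vectors with at most two ones, and each is a limit of basic points. Since $\mathbb P_d$ is open, it lies in the convex hull of the basic points. Moreover, each $\bb\in\mathbb P_d$ equals $(1-\theta)\bb'+\theta\bb^*$ with $\bb'\in\mathbb P_d$ and $\theta>0$ small. Apply the Riesz--Thorin theorem.
\end{proof}

\subsection{A reverse square function estimate}
The next consequence of Hardy space theory is standard, and is also used in \cite[Section 2.1]{GLZ}.

\begin{lemma}\label{reverse}
Let $0<r<\infty$ and $A\geq1$, and fix $j$. If $u_k$, $k\in\K$, are Schwartz functions with $\widehat{u_k}$ supported in $\{A^{-1}\le|\lambda_{j,k}\xi|\le A\}$, then
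\[
\Big\|\sup_K\Big|\sum_{k\le K}u_k\Big|\Big\|_r\lesssim_A\|\{u_k\}\|_{L^r(\ell^2)}.
\]
\end{lemma}

\begin{proof}
After splitting $k$ into $O_A(1)$ residue classes, every partial sum has the form $\varphi(\lambda D)u$, where $u=\sum_ku_k$. The maximal and square function characterizations of $H^r$ (\cite[Chapter 2]{G2}; $H^r=L^r$ for $r>1$) give
\[
\big\|\sup_{\lambda>0}|\varphi(\lambda D)u|\big\|_r\lesssim\|u\|_{H^r}\lesssim\|\{\psi(2^{-l}D)u\}_l\|_{L^r(\ell^2)}.
\]
The function $\psi(2^{-l}D)u_k$ vanishes unless $2^l|\lambda_{j,k}|\sim_A1$. In that case it is $O((M|u_k|^\tau)^{1/\tau})$ for any $\tau>0$, by Peetre's maximal inequality \cite[Section 2.2]{G2}. Take $\tau<\min(r,2)$ and use the Fefferman--Stein inequality.
\end{proof}

\section{Single-scale estimates}\label{single}

Let $I,J$ be intervals, and let $\gamma_1,\gamma_2\in C^1(J)$ be such that $\gamma_1'-\gamma_2'$ has no zero. The map $(x,t)\mapsto(x-\gamma_1(t),x-\gamma_2(t))$ is injective, since the difference of its components is strictly monotone in $t$. Hence, for $F,G\ge0$,
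\begin{equation}\label{cov}
\int_I\int_JF(x-\gamma_1(t))G(x-\gamma_2(t))\dd t\dd x\le\frac1{\inf_J|\gamma_1'-\gamma_2'|}\int_{I-\gamma_1(J)}F\int_{I-\gamma_2(J)}G.
\end{equation}
Near a zero of the Jacobian we decompose according to its size, as in \cite[Section 3]{GLZ}.

\begin{lemma}\label{one}
Let $m_1\ne m_2$, $\beta_1\beta_2\ne0$, $p,q\in(1,\infty)$, and $1/r=1/p+1/q$. Then
\[
\Big\|\int_\A F(x-\beta_1t^{m_1})G(x-\beta_2t^{m_2})\dd t\Big\|_r\lesssim\|F\|_p\|G\|_q.
\]
\end{lemma}

\begin{proof}
By symmetry and dilation we may assume $F,G\geq0$ and $|\beta_2|\le|\beta_1|=1$, and integrate over $[1/2,2]$ only. Let $\gamma_j(t)=\beta_jt^{m_j}$. The function
\[
v(t)=t^{1-m_2}(\gamma_1'-\gamma_2')(t)=m_1\beta_1t^{m_1-m_2}-m_2\beta_2
\]
satisfies $|v'|\gtrsim1$. If $t_0$ minimizes $|v|$ on $[1/2,2]$, then $|v(t)|\ge\frac12|v(t)-v(t_0)|\gtrsim|t-t_0|$.

Cut $[1/2,2]\setminus\{t_0\}$ into intervals $J$ on which $\delta\le|t-t_0|<2\delta$, at most two for each dyadic $\delta\le1$. Let $B_J$ be the corresponding part of the operator. Tile $\R$ by intervals $I$ of length $\delta$. For $j=1,2$, the sets $I-\gamma_j(J)$ have bounded overlap. By \eqref{cov} and Cauchy--Schwarz,
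\[
\int B_J(F,G)^{1/2}\le\sum_I\Big(\delta\int_IB_J(F,G)\Big)^{1/2}\lesssim\|F\|_1^{1/2}\|G\|_1^{1/2}.
\]
So $B_J$ has bound $O(1)$ at $(1,1)$. By the inequalities of Minkowski and H\"older, it has bound $\delta$ at every $\bb$ with $|\bb|\le1$. Interpolation gives the bound $O(\delta^c)$ at $(1/p,1/q)$. We sum over $J$, using the subadditivity of $\|\cdot\|_r^{\min(r,1)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\rho(t)=\psi(t)/t$, an odd function, and set
\[
T_k(x)=\int\prod_{j=1}^nf_j(x-\lambda_{j,k}t^{m_j})\,\rho(t)\dd t.
\]
Since $\sum_k\psi(2^kt)=1$ for $t\ne0$, the sums $\sum_{|k|\le N}T_k$ converge pointwise to $H(f_1,\dots,f_n)$. By Fatou's lemma it suffices to bound $\sum_{k\in\K}T_k$. Write
\[
f_j(x-\lambda_{j,k}t^{m_j})=P_{j,k}(x)+R_{j,k}(x,t),\qquad P_{j,k}=\varphi(\lambda_{j,k}D)f_j.
\]
Multiplying out, we obtain
\begin{equation}\label{expand}
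T_k=\sum_{S\subset\{1,\dots,n\}}U_{k,S}\prod_{j\notin S}P_{j,k},\qquad U_{k,S}(x)=\int\prod_{j\in S}R_{j,k}(x,t)\,\rho(t)\dd t.
\end{equation}

\subsection{At most one remainder}
Because $\int\rho=0$, we have $U_{k,\emptyset}=0$ and
\[
U_{k,\{i\}}=\sigma(\lambda_{i,k}D)f_i,\qquad\sigma(\xi)=\int e^{-\mathrm i\xi t^{m_i}}\rho(t)\dd t.
\]
Here $\sigma(0)=0$, and $\sigma$ is a Schwartz function because the phase has no critical point in $\A$. Theorem \ref{para} bounds these terms.

\subsection{At least two remainders}
Let $d=|S|\ge2$, and relabel so that $S=\{1,\dots,d\}$. Since $|P_{j,k}|\lesssim Mf_j$, H\"older's inequality reduces Theorem \ref{main} to the estimate
\begin{equation}\label{abs}
\Big\|\sum_{k\in\K}|U_{k,S}|\Big\|_{1/|\bb|}\lesssim\prod_{j=1}^d\|f_j\|_{p_j},\qquad\bb=(1/p_1,\dots,1/p_d)\in\mathbb P_d.
\end{equation}

Put $g_{j,k,0}=\lambda_{j,k}P_{j,k}'$, and $g_{j,k,s}=\psi(2^{-s}\lambda_{j,k}D)f_j$ for $s\ge1$. All these multipliers vanish at the origin. Hence, uniformly in $s\ge0$,
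\begin{equation}\label{LP}
\|\{Mg_{j,k,s}\}_k\|_{L^p(\ell^2)}\lesssim\|f_j\|_p\quad(1<p<\infty),\qquad\|g_{j,k,s}\|_\infty\lesssim\|f_j\|_\infty.
\end{equation}
We have $f_j=P_{j,k}+\sum_{s\ge1}g_{j,k,s}$. Therefore $R_{j,k}=\sum_{s\ge0}R_{j,k,s}$, with absolute and uniform convergence for $t\in\A$, where
\begin{align*}
R_{j,k,0}(x,t)&=-t^{m_j}\int_0^1g_{j,k,0}(x-\theta\lambda_{j,k}t^{m_j})\dd\theta,\\
R_{j,k,s}(x,t)&=g_{j,k,s}(x-\lambda_{j,k}t^{m_j}),\qquad s\ge1.
\end{align*}
The integral defining $R_{j,k,0}$ is an average over an interval with endpoint $x-\lambda_{j,k}t^{m_j}$. So for every $s\ge0$ and $t\in\A$,
\begin{equation}\label{dom}
|R_{j,k,s}(x,t)|\lesssim(Mg_{j,k,s})(x-\lambda_{j,k}t^{m_j}).
\end{equation}

Given $\bs=(s_1,\dots,s_d)$ and arbitrary measurable functions $\zeta_k$ with $|\zeta_k|\le1$, consider the $d$-linear operator
\[
U_\bs(f_1,\dots,f_d)(x)=\sum_{k\in\K}\zeta_k(x)\int\prod_{j=1}^dR_{j,k,s_j}(x,t)\,\rho(t)\dd t.
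\]
We estimate it in two ways.

At a basic point, all but two of the inputs are measured in $L^\infty$, and their factors come out of the integral. By \eqref{dom}, Theorem \ref{pos}, and \eqref{LP}, $U_\bs$ has bound $O(1)$ there.

Next suppose that $s_i=\max_js_j\ge1$. The $k$th integral is an average of operators $T$ from Proposition \ref{smooth}, applied to the $g_{j,k,s_j}$. Here $\beta_j=\lambda_{j,k}$ if $s_j\ge1$, and $\beta_j=\theta_j\lambda_{j,k}$ with $0<\theta_j<1$ if $s_j=0$. The weight is $w(t)=\rho(t)\prod_{j:s_j=0}(-t^{m_j})$, and $\e=2^{-s_i}$. By H\"older's inequality in $k$, the inclusion $\ell^2\subset\ell^d$, and \eqref{LP},
\[
\|U_\bs(f_1,\dots,f_d)\|_1\lesssim2^{-cs_i}\prod_{j=1}^d\Big(\sum_k\|g_{j,k,s_j}\|_d^d\Big)^{1/d}\lesssim2^{-cs_i}\prod_{j=1}^d\|f_j\|_d.
\]

By Lemma \ref{interp}, $U_\bs$ has bound $O(2^{-c\max_js_j})$ at $\bb$, uniformly in the $\zeta_k$. Choose the $\zeta_k$ to be the conjugate signs of the integrals, and sum over $\bs$. This proves \eqref{abs} and the theorem. \qed

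\section{Proof of Theorem \ref{para}}\label{paraproof}

Write $\sigma(\xi)=\sum_{s\in\mathbb Z}2^{-|s|}\sigma_s(2^{-s}\xi)$, where $\sigma_s(\xi)=2^{|s|}\sigma(2^s\xi)\psi(\xi)$. The $\sigma_s$ are supported in $\A$ and bounded in every $C^N$, uniformly in $s$. The factor $2^{-s}$ can be absorbed into $\alpha_i$. We may therefore assume that $\sigma$ is supported in $\A$.

Let $a_{j,k}$ be the factor containing $f_j$, and let $N_{j,k}=1/|\lambda_{j,k}|$. For $j\neq j'$, the ratio $N_{j,k}/N_{j',k}$ is a geometric sequence in $k$ with quotient $2^{m_j-m_{j'}}\ne1$. So $\K$ splits into $O(1)$ single scales, each contributing $O(\prod_jMf_j)$, and $O(1)$ intervals on which, after relabeling,
\[
8nN_{j,k}\le N_{j+1,k}\qquad(1\le j<n).
\]
We restrict $k$ to one such interval. For $j\ge i$ put
\[
V_{j,K}=\sum_{k\le K}a_{1,k}\cdots a_{j,k},\qquad V_j^*=\sup_K|V_{j,K}|,\qquad\frac1{r_j}=\sum_{l\le j}\frac1{p_l}.
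\]
We show by induction on $j$ that $\|V_j^*\|_{r_j}\lesssim\prod_{l\le j}\|f_l\|_{p_l}$. The case $j=n$ is the theorem.

For $j=i$, the $k$th summand has frequencies $|\xi|\sim N_{i,k}$. Lemma \ref{reverse} gives
\[
\|V_i^*\|_{r_i}\lesssim\Big\|\Big(\sum_k|a_{i,k}|^2\Big)^{1/2}\prod_{l<i}Mf_l\Big\|_{r_i}\lesssim\prod_{l\le i}\|f_l\|_{p_l}.
\]
For $j>i$, summation by parts gives
\[
V_{j,K}=V_{j-1,K}\,a_{j,K}-\sum_{k<K}V_{j-1,k}\,(a_{j,k+1}-a_{j,k}).
\]
The frequencies of $V_{j-1,k}$ satisfy $|\xi|\le N_{j,k}/4$, and those of $a_{j,k+1}-a_{j,k}$ satisfy $N_{j,k}\le|\xi|\le2^{m_j+1}N_{j,k}$. So Lemma \ref{reverse} applies to the last sum, and
\[
\|V_j^*\|_{r_j}\lesssim\Big\|V_{j-1}^*\Big(Mf_j+\Big(\sum_k|a_{j,k+1}-a_{j,k}|^2\Big)^{1/2}\Big)\Big\|_{r_j}\lesssim\|V_{j-1}^*\|_{r_{j-1}}\|f_j\|_{p_j}.
\]
This closes the induction. \qed

\section{Proof of Theorem \ref{pos}}\label{positive}

\subsection{The Banach case: \texorpdfstring{$p=q>2$}{p=q>2}}
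Normalize both norms on the right to be $1$, and let $u\ge0$ with $\|u\|_{r'}=1$. Since $FG\le F^2+G^2$ and $\int_\A u(x+\lambda t^m)\dd t\lesssim Mu(x)$,
\[
\int u\sum_kB_k(F_k,G_k)\lesssim\int Mu\sum_k(F_k^2+G_k^2)\lesssim\|Mu\|_{r'}\lesssim1.
\]

\subsection{The quasi-Banach case: \texorpdfstring{$r<1$}{r<1}}
We use an inequality that goes back to Burkholder \cite[Section 20]{Bu}, and recall a standard proof.

\begin{lemma}\label{burk}
Let $E_k$ be the averaging operators of finitely many successively finer partitions of $\R$ into bounded intervals. If $h_k\ge0$ and $0<r<1$, then
\[
\Big\|\sum_kh_k\Big\|_r\le\frac1r\Big\|\sum_kE_kh_k\Big\|_r.
\]
\end{lemma}

\begin{proof}
Let $h=\sum_kh_k$, $W_k=\sum_{l\le k}E_lh_l$, and $W=\sum_kE_kh_k$. We may assume $W\in L^r$. Note that $h_k=0$ almost everywhere on $\{W_k=0\}$, and use the convention $0\cdot\infty=0$. Since $W_k\le W$ and $W_k$ is constant on the intervals of the $k$th partition,
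\[
\int hW^{r-1}\le\sum_k\int h_kW_k^{r-1}=\int\sum_k(W_k-W_{k-1})W_k^{r-1}\le\frac1r\int W^r.
\]
By H\"older's inequality, $\int h^r\le(\int hW^{r-1})^r(\int W^r)^{1-r}\le r^{-r}\int W^r$.
\end{proof}

Let $\mu_k$ be the smaller and $\nu_k$ the larger of $|\lambda_{i,k}|$ and $|\lambda_{j,k}|$. For all but $O(1)$ values of $k$, the ratio $\nu_k/\mu_k$ is so large that
\[
|m_i\lambda_{i,k}t^{m_i-1}-m_j\lambda_{j,k}t^{m_j-1}|\gtrsim\nu_k\qquad(t\in\A).
\]
Lemma \ref{one} handles each exceptional $k$, so we discard them.

Let $E_k$ average over the dyadic intervals whose length lies in $(\mu_k/2,\mu_k]$. These partitions become finer as $k$ increases. Let $x$ lie in such an interval $I$, and apply \eqref{cov} with $J$ equal to either half of $\A$. The two integrals on the right of \eqref{cov} are taken within distance $O(|\lambda_{i,k}|)$ and $O(|\lambda_{j,k}|)$ of $x$, respectively. Hence
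\[
E_kB_k(F_k,G_k)(x)\lesssim\frac{|\lambda_{i,k}\lambda_{j,k}|}{\mu_k\nu_k}\,MF_k(x)\,MG_k(x)=MF_k(x)\,MG_k(x).
\]
By Lemma \ref{burk}, Cauchy--Schwarz, and H\"older's inequality,
\[
\Big\|\sum_kB_k(F_k,G_k)\Big\|_r\lesssim\Big\|\sum_kMF_k\,MG_k\Big\|_r\le\|\{MF_k\}\|_{L^p(\ell^2)}\|\{MG_k\}\|_{L^q(\ell^2)}.
\]
The Fefferman--Stein inequality completes the proof. \qed

\section{The Sobolev smoothing inequality}\label{sobolev}

We first work on $\T^d=(\R/\mathbb Z)^d$, with coordinate vectors $\be_j$ and $e(u)=e^{2\pi\mathrm iu}$. Until Subsection \ref{transfer}, we assume that $2\le m_1<\dots<m_d$, that $J$ is a subinterval of $[1/4,1/2]$, and that functions denoted by $F$, $G$, or $b$ are Borel and bounded by $1$. Constants do not depend on $J$, and $C$ may grow from line to line.

For $0\le l\le d$ and arbitrary real Borel functions $\xi=(\xi_{l+1},\dots,\xi_d)$ on $\T^d$, define
\[
\Lambda_l(F_0,\dots,F_l;\xi)=\int_{\T^d}\int_JF_0(x)\prod_{j=1}^lF_j(x-t^{m_j}\be_j)\,e\Big(\sum_{j>l}\xi_j(x)t^{m_j}\Big)\dd t\dd x.
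\]

\begin{proposition}\label{torus}
Let $1\le i\le d$ and $0<|\e|\le1$. If $F_i=\frac12(G-G(\cdot-\e\be_i))$, then $|\Lambda_d(F_0,\dots,F_d)|\lesssim|\e|^c$.
\end{proposition}

Let $\mathcal C$ denote complex conjugation. For a given $l\ge1$ and $h\in\T^s$, put $\Sigma h=h_1+\dots+h_s$ and
\[
\Delta_hF(x)=\prod_{\omega\in\{0,1\}^s}\mathcal C^{s-|\omega|}F(x+(\omega\cdot h)\be_l),\qquad\|F\|_{U^s}^{2^s}=\int_{\T^d}\int_{\T^s}\Delta_hF(x)\dd h\dd x.
\]
If each $b_\nu$ is independent of $h_\nu$, then $s$ applications of Cauchy--Schwarz give the box inequality
\begin{equation}\label{box}
\Big|\int_{\T^s}u(h)\prod_{\nu=1}^sb_\nu(h)\dd h\Big|^{2^s}\le\iint\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}u(h^\omega)\dd h^0\dd h^1,
\end{equation}
where $h^\omega=(h_1^{\omega_1},\dots,h_s^{\omega_s})$. With H\"older's inequality in $x$, this yields
\begin{equation}\label{box2}
\int_{\T^d}\Big|\int_{\T^s}F(x+(\Sigma h)\be_l)\prod_{\nu=1}^sb_\nu(x,h)\dd h\Big|\dd x\le\|F\|_{U^s}.
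\end{equation}

\subsection{Control by a Gowers norm}

\begin{lemma}\label{pet}
If $l\ge1$ and $|\Lambda_l(F_0,\dots,F_l;\xi)|\ge\delta$, then $\|F_l\|_{U^s}\gtrsim\delta^C$ for some $2\le s\le C$.
\end{lemma}

\begin{proof}
Consider lists $q_1,\dots,q_L$ of nonconstant polynomials $\R\to\R^d$ with coefficients $O(1)$, and put $q_0=0$. Call a list \emph{good} if $q_1$ has maximal degree and, for each $\nu\in\{0,2,\dots,L\}$, the polynomial $q_1-q_\nu$ is nonconstant with leading coefficient $a_\nu\be_l$, where $|a_\nu|\gtrsim\delta^C$. The hypothesis gives
\begin{equation}\label{state}
\int_{\T^d}\Big|\int_J\prod_{\nu=1}^LG_\nu(x+q_\nu(t))\,e(\Theta_x(t))\dd t\Big|\dd x\gtrsim\delta^C
\end{equation}
for a good list with $q_1=-t^{m_l}\be_l$ and $G_1=F_l$. Here $\Theta_x$ is a real polynomial of degree at most $m_d$. We transform \eqref{state} a bounded number of times, shrinking $J$ as needed, while keeping $G_1=F_l$ and the list good.

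\emph{Doubling.} Suppose $m=\deg q_1\ge2$. By Cauchy--Schwarz, for all $h$ in a subset of $[-1,1]$ of measure $\gtrsim\delta^C$,
\begin{equation}\label{double}
\Big|\int_{\T^d}\int_{J\cap(J-h)}\prod_\nu G_\nu(x+q_\nu(t))\overline{G_\nu(x+q_\nu(t+h))}\;e(\Theta_x(t)-\Theta_x(t+h))\dd t\dd x\Big|\gtrsim\delta^C.
\end{equation}
Choose such an $h$ at distance $\gtrsim\delta^C$ from $0$ and from every $a_\nu/(ma_0)$. Then
\[
q_1(t)-q_\nu(t+h)=(q_1-q_\nu)(t+h)-\big(q_1(t+h)-q_1(t)\big)
\]
is nonconstant, with leading coefficient $a_\nu\be_l$, $-ma_0h\be_l$, or $(a_\nu-ma_0h)\be_l$. So the doubled list, consisting of all $q_\nu$ and $q_\nu(\cdot+h)$ with $\nu\geq1$, is good. Doubling lowers the degree of the phase. After $m_d$ doublings we may therefore take $\Theta_x=0$.

\emph{Recentering.} Double again. Among the members of least degree in the doubled list, choose $q$ with $\deg(q_1-q)$ as large as possible. Then $q\ne q_1$, because $q_1(\cdot+h)$ is a candidate whenever $q_1$ is. Substitute $x\mapsto x-q(t)$ in \eqref{double}, and discard the factors that no longer depend on $t$. This gives \eqref{state} for the list of nonconstant polynomials $q'-q$, where $q'$ runs over the doubled list.

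The new list is good. Indeed, the differences with its first member $q_1-q$ are among the old ones. That member has maximal degree: this is clear if $\deg q<m$, and otherwise it follows from the choice of $q$ and the identity $q'-q=(q_1-q)-(q_1-q')$.

\emph{Termination.} Let $w_\mu$ count the distinct leading coefficients of the members of degree $\mu$. Doubling changes no $w_\mu$. Subtracting $q$ preserves $w_\mu$ for $\mu>\deg q$ and lowers $w_{\deg q}$ by one. Thus each recentering step lowers $w=(w_{m_l},\dots,w_1)$ lexicographically and at most doubles $L$. The possible histories of $(L,w)$ form a finitely branching tree with no infinite branch, hence a finite tree. So after $O(1)$ steps we reach $\deg q_1=1$.

\emph{The linear case.} Now each $q_\nu$ has a constant derivative $c_\nu$, and $c_1-c_\nu=a_\nu\be_l$ for $\nu\neq1$. Replace the absolute value in \eqref{state} by a factor $G_0(x)$. Let $s$ be the number of indices $\nu\ne1$. We may assume $s\ge2$, by listing $q_0$ a second time with the function $1$. Let $\eta$ be a small multiple of $\delta^C$, with $|a_\nu|\eta\le1$. For $u_\nu\in[0,\eta]$, substitute
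\[
x\mapsto x-\sum_{\nu\ne1}u_\nu c_\nu,\qquad t\mapsto t+\sum_{\nu\ne1}u_\nu.
\]
Restoring the domain of $t$ to $J$ costs $O(\eta)$. For $\nu\ne1$ the factor $G_\nu$ is now independent of $u_\nu$, and the first factor is $F_l(x+q_1(t)+\sum_\nu a_\nu u_\nu\be_l)$.

Average over the $u_\nu$ and use the variables $h_\nu=a_\nu u_\nu\in\T$. Each ranges over an arc, whose indicator function is an admissible factor in \eqref{box2} because $s\ge2$. We conclude that $\delta^C\lesssim\|F_l\|_{U^s}\prod_\nu(|a_\nu|\eta)^{-1}$.
\end{proof}

\subsection{Degree lowering}

\begin{lemma}\label{lower}
\textup{(i)} If $1\le l\le d$ and $|\Lambda_l(F_0,\dots,F_l;\xi)|\ge\delta$, then there are a real function $\xi_l$ and a function $F_0'$ with $|F_0'|\le|F_0|$ such that
\[
|\Lambda_{l-1}(F_0',F_1,\dots,F_{l-1};\xi_l,\xi)|\gtrsim\delta^C.
\]
\textup{(ii)} If $0\le l<d$ and $\max_{j>l}|\xi_j(x)|\ge K$ whenever $F_0(x)\ne0$, then $|\Lambda_l(F_0,\dots,F_l;\xi)|\lesssim K^{-c}$.
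\end{lemma}

\begin{proof}
For $l=0$, (ii) follows from van der Corput's estimate \cite[Proposition 2.1]{SW},
\[
\Big|\int_Je\Big(\sum_j\xi_jt^{m_j}\Big)\dd t\Big|\lesssim\big(\max_j|\xi_j|\big)^{-1/m_d}.
\]
For $l\ge1$, (ii) reduces to this case by applying (i) for $l,l-1,\dots,1$. By induction, it suffices to prove (i) for $l$ assuming (ii) for $l-1$.

Write $\Lambda_l=\int F_l\Psi$, where $\Psi=\int_J\Psi_t\dd t$ and
\[
\Psi_t(x-t^{m_l}\be_l)=F_0(x)\prod_{j=1}^{l-1}F_j(x-t^{m_j}\be_j)\,e\Big(\sum_{j>l}\xi_j(x)t^{m_j}\Big).
\]
Then $|\Psi|\le1$ and $\delta^2\le\|\Psi\|_2^2=\Lambda_l(F_0,\dots,F_{l-1},\overline\Psi;\xi)$. By Lemma \ref{pet}, $\|\Psi\|_{U^s}\gtrsim\delta^C$ for some $2\le s\le C$.

Let $x'$ denote the coordinates other than $x_l$, and let hats denote Fourier coefficients in $x_l$. For $s\ge0$ and $h\in\T^s$, let $\phi(x',h)$ be the least integer maximizing $|\widehat{\Delta_h\Psi}(x',\cdot)|$. By Parseval's identity,
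\begin{equation}\label{U2}
\|\Psi\|_{U^{s+2}}^{2^{s+2}}=\iint\sum_{\eta\in\mathbb Z}|\widehat{\Delta_h\Psi}(x',\eta)|^4\dd h\dd x'\le\iint|\widehat{\Delta_h\Psi}(x',\phi(x',h))|\dd h\dd x'.
\end{equation}

We claim that, for $s\ge1$, $\|\Psi\|_{U^{s+2}}\gtrsim\delta^C$ implies $\|\Psi\|_{U^{s+1}}\gtrsim\delta^C$ with a larger $C$. Denote the right side of \eqref{U2} by $2\kappa$, and let $E$ be the set of $(x',h)$ where its integrand is at least $\kappa$. For a suitable $b$ vanishing outside $E$,
\[
\kappa\le\iint b(x',h)\,e(-\phi(x',h)x_l)\,\Delta_h\Psi(x)\dd h\dd x.
\]
Expand the factor $\Psi(x+(\Sigma h)\be_l)$ of $\Delta_h\Psi(x)$ as an integral over $t\in J$. Every other factor of $\Delta_h\Psi(x)$ is independent of some $h_\nu$. Hence \eqref{box} and H\"older's inequality in $(x,t)$ give
\begin{equation}\label{ddi}
\kappa^{2^s}\le\iint\bigg[\int_{\T^d}\int_J\tilde b\;e(-\tilde\phi\,x_l)\prod_\omega\mathcal C^{|\omega|}\Psi_t(x+(\Sigma h^\omega)\be_l)\dd t\dd x\bigg]\dd h^0\dd h^1,
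\end{equation}
where
\[
\tilde b=\prod_\omega\mathcal C^{|\omega|}b(x',h^\omega),\qquad\tilde\phi=\sum_\omega(-1)^{|\omega|}\phi(x',h^\omega).
\]

Fix $h^0,h^1$ and substitute $x\mapsto x-t^{m_l}\be_l$. The bracket becomes a form $\Lambda_{l-1}$ with $\xi_l=\tilde\phi$. In it, the $F_j$ are replaced by products of translates and their conjugates, the $\xi_j$ by alternating sums of translates, and $\tilde b\,e(-\tilde\phi x_l)$ is absorbed into $F_0$. By (ii), the region $|\tilde\phi|>K$ contributes $O(K^{-c})$ to \eqref{ddi}. So for some $K\lesssim\delta^{-C}$, the set of $(x',h^0,h^1)$ with $(x',h^0)\in E$ and $|\tilde\phi|\le K$ has measure at least $\kappa^{2^s}/2$.

By pigeonholing, fix $h^1$ and an integer $\eta$ such that $\tilde\phi=\eta$ on a set of $(x',h^0)\in E$ of measure $\gtrsim\delta^C$. On this set $\phi(x',h^0)$ equals
\[
\phi^*(x',h^0):=\eta-\sum_{\omega\ne0}(-1)^{|\omega|}\phi(x',h^\omega),
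\]
and each term on the right is independent of some coordinate of $h^0$. Therefore
\begin{align*}
\delta^C&\lesssim\iint|\widehat{\Delta_h\Psi}(x',\phi^*(x',h))|^2\dd h\dd x'\\
&=\iiint\Delta_{(h,u)}\Psi(x)\,e(-\phi^*(x',h)u)\dd u\dd h\dd x\le\|\Psi\|_{U^{s+1}},
\end{align*}
by \eqref{box2} in the $s+1$ variables $(h,u)$. This proves the claim.

Iterating the claim gives $\|\Psi\|_{U^2}\gtrsim\delta^C$. By \eqref{U2} with $s=0$, some $\chi(x)=b(x')e(-\phi(x')x_l)$ satisfies $|\int\chi\Psi|\gtrsim\delta^C$. Since $\chi(x-t^{m_l}\be_l)=\chi(x)e(\phi(x')t^{m_l})$, this is (i) with $F_0'=\chi F_0$ and $\xi_l=\phi(x')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torus}]
First let $i=1$. By Lemma \ref{lower}(i), it suffices to bound an arbitrary $\Lambda_1(F_0',F_1;\xi)$. By Lemma \ref{lower}(ii), the points with $\max_j|\xi_j(x)|\ge K$ contribute $O(K^{-c})$. At the other points, the substitution $u=t^{m_1}$ turns the inner integral into
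\[
\frac12\int_\R G(x-u\be_1)\big(v_x(u)-v_x(u-\e)\big)\dd u,
\]
where $v_x$ has total variation $O(K)$. This is $O(K|\e|)$, and we take $K=|\e|^{-1/2}$.

For $i>1$ we use induction on $d$. Let $F_1^\eta(x)=\eta^{-1}\int_0^\eta F_1(x-u\be_1)\dd u$. By the case $i=1$, replacing $F_1$ by $F_1^\eta$ costs $O(\eta^c)$. The function $t\mapsto F_1^\eta(x-t^{m_1}\be_1)$ is $O(1/\eta)$-Lipschitz, so we can remove it by integrating by parts. The inductive hypothesis, applied for each fixed $x_1$ and for subintervals of $J$, bounds the result by $O(|\e|^c/\eta)$. Take $\eta=|\e|^{c/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{smooth}}\label{transfer}
We pass to the line by a form of the projection in \cite{BK}. The local interpolation step below also appears in \cite{ZF}.

By dilation, assume $\max_j|\beta_j|=|\beta_a|=1$. Since $1-e^{-\mathrm i\xi}$ has no zero on $\A$, we can write $g_i=g-g(\cdot-\e\beta_i)$ with $\|g\|_d\lesssim\|g_i\|_d$. It is therefore enough to show that the operator
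\[
T^\e(g_1,\dots,g_d)=T(g_1,\dots,g_i-g_i(\cdot-\e\beta_i),\dots,g_d),
\]
acting on arbitrary functions, has bound $O(\e^c)$ at $(1/d,\dots,1/d)\in\mathbb P_d$.

We first claim that, for every unit interval $I$,
\begin{equation}\label{local}
\|T^\e(g_1,\dots,g_d)\|_{L^1(I)}\lesssim\e^c\prod_j\|g_j\|_\infty.
\end{equation}
Assume $|g_j|\le1$. On each half of $\A$ substitute $t=\pm8u^2$, with $u\in[1/4,1/2]$, and integrate by parts to replace the weight by indicators of intervals $J$. Call the resulting function $A_J$. Its exponents are $2m_j$, its coefficients are $\beta_j'=(\pm8)^{m_j}\beta_j$, and $\e\beta_i=\e'\beta_i'$ with $|\e'|\le\e/8$.

For $z\in\R$, extend the functions $y\mapsto g_j(z+\beta'\cdot y)$ periodically from $[0,1)^d$, and apply Proposition \ref{torus}, after ordering the exponents. For $y\in[1/2,3/4]^d$, none of the translations involved leaves the cube $[0,1)^d$. Hence
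\[
\int_{[1/2,3/4]^d}|A_J(z+\beta'\cdot y)|\dd y\lesssim\e^c.
\]
Integrating in $z$ over an $O(1)$-neighborhood of $I$ proves \eqref{local}.

Since $|\beta_a|=1$, we also have $\|T^\e(g_1,\dots,g_d)\|_\infty\lesssim\|g_a\|_1\prod_{j\ne a}\|g_j\|_\infty$. Interpolating in $g_a$ with \eqref{local} gives
\[
\|T^\e(g_1,\dots,g_d)\|_{L^2(I)}\lesssim\e^{c/2}\|g_a\|_2\prod_{j\ne a}\|g_j\|_\infty.
\]
The left side depends only on the values of $g_a$ within distance $O(1)$ of $I$. Summing the squares over a tiling of $\R$ shows that $T^\e$ has bound $O(\e^{c/2})$ at $\bb^*=\be_a/2$. By Lemma \ref{one}, it has bound $O(1)$ at every basic point. Lemma \ref{interp} completes the proof. \qed

\end{document}
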